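# Self-consistency of the pre-inflationary dynamics of loop quantum cosmology: Where the truncation holds and where it must fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop quantum cosmology extends inflation to the bounce by treating perturbations as test fields. Agullo, Ashtekar and Nelson found numerically that this truncation is self-consistent when the inflaton at the bounce satisfies $1.23\le\phi_B\lesssim2$. We treat both sides of this interval analytically. For every $\phi_B$ from $1.5$ to its largest allowed value, about $7.5\times10^5$, we prove that the renormalized energy density of each field in their state stays below 5% of the background until slow roll. In the window $\phi_B\le1.2$, where the bounce could leave an observable imprint, we prove that no homogeneous, isotropic state of the tensor perturbations has this property. In that window we also bound the scalar and tensor excitations of any such state by its back reaction.

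## I. Introduction

Loop quantum cosmology (LQC) replaces the big bang by a bounce, so perturbations can be followed from the Planck era to the cosmic microwave background (CMB); see [2] for a review. In the framework of Agullo, Ashtekar and Nelson (AAN) [1], perturbations are test fields. This requires the ratio $r$ of their renormalized energy density to that of the background to be negligible from the bounce until the time $t_\star$ at which the reference mode $k_\star$ leaves the Hubble radius.

AAN examined this for the quadratic potential, with infrared cut-off $k_{\min}=k_\star/8.58$ and tolerance $0.05$. Their 'obvious' 4th order adiabatic vacuum passed the test for $\phi_B\ge1.23$, in simulations limited to $\phi_B\lesssim2$. Two questions remained. Does the conclusion extend to all larger $\phi_B$, including potential dominated bounces? And is there a self-consistent state for $\phi_B<1.2$, where the bounce affects observable modes?

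Later work has dealt with particular states. Power spectra were surveyed numerically in [3], and back reaction on the inflationary geometry was checked in [4]. A state whose stress-energy vanishes at one instant was constructed in [5]. Closest to our analysis, Graef, Ramos and Vicente [6, 7] used a Pöschl–Teller approximation to argue that quanta created from a pre-bounce vacuum overtake the background before inflation. That leaves open whether another state does better. Renormalized back reaction is also left open in recent work on modified LQC [8].

We will establish three results. They are stated in Planck units, with $r$ referring to one field (the scalar or one tensor polarization) and suprema taken over $[0,t_\star]$. States are homogeneous and isotropic, but may be mixed or non-Gaussian.

* **Result 1.** *If $k_{\min}\ge1670$, the obvious vacuum of the scalar or tensor field satisfies*
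$$\sup|r|\le1.3\times10^5\,k_{\min}^{-2}+10^{-3}<0.05 .$$
*The hypothesis holds for every $\phi_B\ge1.5$.*

* **Result 2.** *Let $\phi_B\le1.2$. Every state of the scalar or tensor field satisfies*
$$\sup|r|\ge200\int_{\max(k_{\min},\,0.12)}^\infty k^3N_k\,dk-0.005 ,$$
*where $N_k$ is its occupation number relative to the late-time adiabatic vacuum of section V.B.*

* **Result 3.** *Let $\phi_B\le1.2$ and $k_{\min}\le8.3$. Every state of a tensor polarization has $\sup|r|>0.05$.*

By Table 1 and Fig. 3 of [1], $k_{\min}$ increases with $\phi_B$ and equals $8.24$ at $\phi_B=1.2$. So Result 3 covers the whole window.

Several tools are borrowed. Bounding excitations by their energy is familiar in inflation [9], and time averaging comes from quantum energy inequalities [10]. We use the Gelfand–Dickey form of the adiabatic expansion [11]. The identity behind Result 3 reflects the Lax structure of the modified KdV equation [12]. The complex singularity used in Appendix B was exploited for the bispectrum in [13].

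Section II sets up the framework. Sections III and IV give estimates for the background and the perturbations. Section V proves the results and section VI discusses them. Two appendices supply the constants, which all come from closed-form expressions.

From now on the unit of time is $(24\pi\rho_{\max})^{-1/2}=1/5.56$ Planck times, where $\rho_{\max}=0.41$. The parameters of [1] become $m=2.176\times10^{-7}$ and $H(t_\star)=1.408\times10^{-6}$. The cut-off in these units is denoted by $K$. At the bounce, $t=\eta=0$ and $a=1$. Dots and primes refer to cosmic and conformal time.

## II. The underlying framework

### A. The effective background

As in the simulations of [1], we identify the dressed metric with the solution of the effective equations, and take $\phi_B,\dot\phi_B\ge0$. Set
$$\sigma=\sqrt{\rho/\rho_{\max}}=\sin b,\qquad c=\cos b,\qquad \varphi=\sqrt{12\pi}\,\phi .$$
Write $m\varphi=\sigma u$ and $\dot\varphi=\sigma v$, with $u=\sin\theta$ and $v=\cos\theta$. The effective equations are
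$$H=\frac{\sigma c}{3},\qquad \dot\sigma=-\sigma^2cv^2,\qquad \frac{d}{dt}\cot b=v^2,\qquad \dot\theta=m+\sigma c\,uv. \tag{2.1}$$
We will also use $\psi=2\theta$, $\mu=m/\sigma$ and
$$\ell=a\sigma,\qquad h=\frac{a'}{a}=\frac{\ell c}{3},\qquad \ell'=\ell^2c\left(u^2-\tfrac23\right). \tag{2.2}$$
Since $\sigma_\star=4.225\times10^{-6}$, we have $\mu<0.06$ on $[0,t_\star]$. Also $K=h_\star/8.58>10^{-7}$ and $\ell_\star\le26K$.

### B. States and their energy

The mode functions, rescaled by $a$, obey $\chi''+(k^2-U)\chi=0$ with $U=h'+h^2-\mathfrak A$. For tensor modes $\mathfrak A=0$. For scalar modes
$$\mathfrak A=\ell^2\left(\tfrac12\sin^2\psi+2\mu\sin\psi+\mu^2\right).$$
This is the potential of [1], with the sign of its square root fixed by the Hamiltonian in the appendix of that paper.

A state enters only through $F=\langle|\hat\chi_k|^2\rangle>0$, which satisfies
$$LF:=F'''+4(k^2-U)F'-2U'F=0 .$$
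The data $(F,F',F'')$ carry the Lorentzian product
$$\langle F,G\rangle=F''G+FG''-F'G'+4(k^2-U)FG,\qquad \langle F,G\rangle'=F\,LG+G\,LF. \tag{2.3}$$
The uncertainty relation reads $\langle F,F\rangle\ge1$, with equality for vacua $F=|\chi|^2$.

The mode energy and the adiabatic subtraction term of [1] are
$$E[F]=\tfrac12F''-hF'+(2k^2-U+h^2+\mathfrak A)F,$$
$$C=k+\frac{h^2+\mathfrak A}{2k}+\frac{U^2-2hU'+2(h^2+\mathfrak A)U}{8k^3}.$$
The ratio of energy densities is then
$$r=\frac{59.04\,\mathcal E}{a^4\sigma^2},\qquad \mathcal E=\int_K^\infty k^2(E-C)\,dk, \tag{2.4}$$
where $59.04=144\rho_{\max}$. Our only regularity requirement on a state is that this integral converge absolutely, locally uniformly in time. States of 4th adiabatic order qualify.

With $\Omega^2=k^2+\mathfrak A>0$, introduce the coordinates
$$X_0=E/\Omega,\qquad X_1=X_0-2\Omega F,\qquad X_2=F'-2hF .$$
Then $\langle F,F\rangle=X_0^2-X_1^2-X_2^2$. Relative to a future unit vector $G$, any state decomposes as
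$$F=(1+\nu)G+\xi W,\qquad \nu\ge0,\qquad 0\le\xi\le\sqrt{\nu(\nu+2)}\le\sqrt{2\nu}+\nu, \tag{2.5}$$
where $W$ is a unit spacelike vector orthogonal to $G$. The Cauchy–Schwarz inequality in $G^\perp$ gives, with $W_i=X_i[W]$,
$$|W(\eta)|\le G(\eta),\qquad |W_0|\le\sqrt{X_0[G]^2-1},\qquad |W_1|,|W_2|\le X_0[G]. \tag{2.6}$$
The occupation number relative to $G$ is $\nu/2$. If $F$ is a vacuum, then $1+\nu=\cosh d$ and $\xi=\sinh d$, where $d$ is the hyperbolic distance.

## III. Dynamics of the quantum corrected background

### A. General bounces

The angle $\theta$ increases until the inflaton turns around at $\theta=\pi/2$. We label this event by $T$. Afterwards, and until $t_\star$,
$$\pi/2\le\theta\le\pi/2+0.1,\qquad v^2\le0.01. \tag{3.1}$$
Indeed, $\dot\theta\le m$ in this range. To reach its upper end the solution must spend a time $0.05/m$ with $v^2\ge\sin^20.05$. Then $\cot b>500$, so at that end $\dot\theta=\sigma(\mu-\frac c2\sin0.2)<0$, a contradiction.

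Three facts now follow from (2.1):

* The product $a^3\sigma$ never decreases, so $a^3\sigma\ge1$.
* Each of $\ell$ and $\sigma\ell$ first decreases and then increases, and so is largest at an end of any time interval.
* After $T$, $a$ grows at least as fast as $\sigma^{-33}$, and $\ell$ at least as fast as $\sigma^{-32}$ and $a^{0.97}$.

**The cut-off for $\phi_B\ge1.5$.** Before $T$ we have $d\varphi/d\sigma=-1/(\sigma cv)$, so $\varphi\ge9.2+\operatorname{arcosh}(1/\sigma)$. At $\sigma=22m$ this would exceed $22$, contradicting $m\varphi\le\sigma$. Hence $\sigma_T\ge22m$.

If $\sigma_T\ge10^{-3}$, then $a_\star\ge(10^{-3}/\sigma_\star)^{33}$. Otherwise $H$ decreases after $T$, and $\dot\theta=m-3H|uv|$ keeps $|uv|\le m/3H$. This gives $d\ln a\ge0.33\,\sigma|d\sigma|/m^2$. Integrating from $\sigma=22m$, where $a\ge59$, yields $a_\star\ge59\,e^{17.6}$. In either case
$$\phi_B\ge1.5\quad\Longrightarrow\quad K>400. \tag{3.2}$$

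**The final stage.** If $K\ge300$, then
$$\ell\ge K/10\quad\Longrightarrow\quad t>t_T\ \text{ and }\ \sigma\le5.1\times10^{-6}. \tag{3.3}$$
To see this, note that before $T$ we have $d(a^3\sigma)=-c\varphi\,d(a^3\sigma v)$, with $a^3\sigma v$ decreasing from at most $1$. So $\ell^3\le a^3\sigma\le1+\varphi$. If $\ell\ge30$ before $T$, it follows that $\sigma_T\ge m\varphi>5\times10^{-3}$ and $\ell_\star>10^{90}\ell$. This is incompatible with $\ell\ge K/10\ge\ell_\star/260$. After $T$, the same inequality gives $\sigma\le260^{1/32}\sigma_\star$.

**The integral $I=\int_0^\eta\ell^7d\eta$.** Before $T$,
$$\left[\ell^6(u^2-\tfrac23)\right]'\ge c\ell^7\left[6(u^2-\tfrac23)^2+2u^2v^2\right]\ge\tfrac5{12}\,c\ell^7 .$$
After $T$, $(\ell^6)'\ge1.9\,c\ell^7$. Hence $\int_0^\eta c\ell^7d\eta\le1.6+0.8\ell^6$, and
$$I\le I_0+3.2+1.6\,\ell^6, \tag{3.4}$$
where $I_0$ is the part of $I$ accumulated before the time $t_h$ at which $c=1/2$. There are two cases.

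(i) If $v^2\ge1/2$ on $[0,t_h]$, then $t_h\le2/\sqrt3$ and $\ell\le1$ there. So $I_0\le1.16$.

(ii) Otherwise $m\varphi\ge0.61$ at some time. Then $\sigma_T\ge0.61$, whence $K\ge10^{160}a(t_h)$. Since $\dot\theta\ge m/2$ when $|v|\le m$, we have $\cot b\ge m^2(t-5)$, so $t_h\le2\times10^{13}$. Thus $I_0\le2\times10^{13}\min(a,10^{-160}K)^6$.

### B. Time derivatives

We say that $f$ has weight $n$ if
$$f=\ell^n\sum_{j=0}^n\mu^jp_j(b,\psi),$$
where the $p_j$ are trigonometric polynomials of degree at most $n$ in each angle. Set $\|f\|=\sum_j0.06^j\sup|p_j|$. This norm is submultiplicative, and $|f|\le\|f\|\ell^n$. By (2.1),
$$(\ell^n\mu^jp)'=\ell^{n+1}\mu^j\left[c\left(\tfrac n3-(n-j)v^2\right)p-v^2\sin b\,\partial_bp+(c\sin\psi+2\mu)\,\partial_\psi p\right].$$
Bernstein's inequality gives $\sup|\partial p|\le n\sup|p|$ for either angle. Also $|\frac13-\lambda v^2|+|\sin\psi|\le\frac43$ for $0\le\lambda\le1$, and $\frac43|c|+|\sin b|\le\frac53$. Therefore $f'$ has weight $n+1$ and
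$$\|f'\|\le2n\|f\|. \tag{3.5}$$
From $h'=\ell^2(\frac19c^2-\frac13v^2\cos2b)$ we obtain the starting values
$$\|h\|,\ \|h'\|,\ \|h'+h^2\|\le\tfrac13,\qquad \|\mathfrak A\|\le0.63,\qquad \|U\|\le\tfrac34 .$$

### C. Kinetic energy dominated bounces

Let $\phi_B\le1.2$, and let $\eta_1$ be the time at which $\sigma=10^{-5}$. On $[0,\eta_1]$ put $y=\sigma^2$ and $x=(20m/\sigma)^2\le0.19$.

As long as $\varphi\le20$ we have $u^2\le x$, and hence
$$\varphi\le7.37+\int_{10^{-5}}^1\frac{d\sigma}{\sigma c\sqrt{1-x}}<19.7 .$$
So $u^2\le x$ throughout $[0,\eta_1]$, and $\mathfrak A\ge0$ there. Integrating $d\ln(a^3\sigma)=-(u^2/v^2)\,d\ln\sigma$ gives $a^3\sigma\le(1-x)^{-1/2}$.

Using $(1/\ell)'\le2/3$, we find on the interval $\mathcal J=[\eta_1-100,\eta_1]$ that
$$\ell\le\bar\ell:=5\times10^{-4},\qquad a^4\sigma^2\le5.53\times10^{-4},\qquad a^2\le2320. \tag{3.6}$$

Next we compare with the massless solution. Let $f$ be a polynomial in $h$ and its derivatives, of weight $n\le6$, and let $f_0$ be its value for $m=0$ at the same $c$. The equations are invariant under $(\psi,\mu)\to(-\psi,-\mu)$, so $p_0$ is even and $p_1$ is odd in $\psi$. Since $\psi\le2.07\sqrt x$ and $\mu=\sqrt x/20$, Bernstein's inequality gives
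$$|f/\ell^n-p_0(b,0)|\le2.15\,n^2x\|f\| .$$
Together with $\ell=y^{1/3}(a^3\sigma)^{1/3}$ and $c'=\ell yv^2$, this yields
$$|f-f_0|\le10^{-10}n^2\|f\|\,y^{n/3-1},\qquad \left|y^{4/3}\frac{d\eta}{dc}-1\right|\le1.25\,x. \tag{3.7}$$

## IV. Dynamics of perturbations

### A. An adiabatic estimate

Throughout this section $\kappa:=\ell/k\le1/10$. Let
$$\hat F=\frac1{2k}\left(1+\frac{R_1}{k^2}+\frac{R_2}{k^4}\right),\qquad R_1=\frac U2,\qquad R_2=\frac{3U^2-U''}8 .$$
By (3.5), $R_1,R_1',R_1''$ have norms at most $0.375,\,1.5,\,9$. Likewise $R_2,R_2',R_2'',R_2'''$ have norms at most $2.5,\,20,\,200,\,2400$. Direct substitution gives
$$L\hat F=\frac{R_2'''-4UR_2'-2U'R_2}{2k^5},\qquad E[\hat F]-C=\frac{\frac12R_2''-hR_2'+(h^2+\mathfrak A-U)R_2}{2k^5}.$$
The two numerators have norms at most $2475$ and $110.5$.

Set $\mathsf n^2=\langle\hat F,\hat F\rangle$. In $\mathsf n^2-1$ only the powers $k^{-6},k^{-8},k^{-10}$ survive, with coefficients
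$$\tfrac12R_2''+\tfrac12R_1R_1''-\tfrac14R_1'^2-UR_2-UR_1^2,$$
$$\tfrac12(R_1R_2''+R_2R_1''-R_1'R_2')+R_2^2-2UR_1R_2,\qquad \tfrac12R_2R_2''-\tfrac14R_2'^2-UR_2^2 .$$
Their norms are at most $105,\,72,\,355$, so $|1/\mathsf n-1|\le54\kappa^6$.

Let $G$ be the unit vector $(\hat F,\hat F',\hat F'')/\mathsf n$. It follows that
$$|E[G]-C|\le111\,k\kappa^6,\qquad E[G]\le1.004\,k,\qquad E[G]^2-\Omega^2\le0.15\,\ell^2 .$$

Now let $F$ be a vacuum at distance $d(\eta)$ from $G$. By (2.3),
$$(\cosh d)'=(F-G\cosh d)\,L\hat F/\mathsf n .$$
Applying (2.5) and (2.6) to this identity and to $E[F]$, we obtain
$$|d'|\le625\,\frac{\ell^7}{k^6},\qquad\quad |E[F]-C|\le111\,\frac{\ell^6}{k^5}+0.41\,\ell d+0.51\,kd^2\quad\text{if } d\le0.1. \tag{4.1}$$

### B. Initial conditions

The obvious vacuum at a given instant has the value and first derivative of $1/2\varpi$ as its data $(F,F')$, where $\varpi=k-R_1/k+(R_1^2-R_2)/k^3$. For unit vectors,
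$$4\sinh^2\frac d2=\frac{(F-G)^2}{FG}+FG\left(\frac{F'}F-\frac{G'}G\right)^2 .$$
Moreover
$$2\varpi\hat F-1=\frac{R_1^3-2R_1R_2}{k^6}+\frac{R_2(R_1^2-R_2)}{k^8}.$$
This is at most $2\kappa^6$ in modulus, and its derivative is at most $25\ell\kappa^6$. Hence $d\le60\kappa^6$ at that instant.

## V. Self-consistency

### A. Large values of $\phi_B$

Let $K\ge300$ and start from the obvious vacuum at the bounce. Put $K_\eta=\max(K,10\ell)$.

**Modes with $k\ge K_\eta$.** These have had $\kappa\le1/10$ since the bounce. In case (i) of section III.A, (3.4) and (4.1) give
$$d\le J/k^6,\qquad J=2800+1000\,\ell^6. \tag{5.1}$$
Their contribution to $|r|$ is therefore at most
$$59.04\,\frac{\sigma^2}{\ell^4}\left[\frac{111\,\ell^6}{2K_\eta^2}+\frac{0.41\,\ell J}{3K_\eta^3}+\frac{0.51\,J^2}{8K_\eta^8}\right]\le\frac{4100\,\sigma^2\ell^2+80}{K^2}.$$
Here we used $\ell\le K_\eta/10$, $\sigma^2/\ell^3\le1$ and $\sigma^2/\ell^4\le\sigma_\star^{-2/3}<3900$. Since $\sigma\ell\le\max(1,26K\sigma_\star)$, the bound is at most $4200/K^2+6\times10^{-5}$. In case (ii), the extra term $625I_0$ in $J$ adds less than $10^{-100}$ to this bound and to $d$.

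**Modes with $K\le k<10\ell$.** These exist only in the regime (3.3). There (3.1) gives $|\mathfrak A|\le0.2h^2$, and $h'\le h^2$. Put $p=\chi'-h\chi$ and $\mathsf E=|p|^2+(k^2+h^2)|\chi|^2$, so that $|E|\le\mathsf E$. Then
$$\mathsf E'\le-2h|p|^2+2.4h^2|p||\chi|+4h(k^2+h^2)|\chi|^2\le4.3\,h\,\mathsf E .$$
When $\ell=k/10$ we have $\mathsf E\le1.02k$. Afterwards, therefore, $\mathsf E\le1.02k(10\ell/k)^{4.5}$. Since $10\ell/K\le260$,
$$\int_K^{10\ell}k^2(\mathsf E+|C|)\,dk\le3.4\times10^5\,\ell^4 .$$
By (3.3), these modes contribute less than $6\times10^{-4}$ to $|r|$.

Thus $|r|\le4200/K^2+10^{-3}$. With (3.2), this proves Result 1. ∎

*Remark:* By (5.1), whenever $\ell\le k/100$ the evolved state has Bogoliubov coefficient $|\beta_k|<10^{-9}$ relative to the obvious vacuum at that instant. This confirms, for all $\phi_B\ge1.5$, the expectation of [1] that observable modes reach slow roll unexcited.

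### B. The energy cost of excitations

Now let $\phi_B\le1.2$ and $k_1=0.02$. For $k\ge k_1$, define the *reference vacuum* $F^r$ by $d(\eta_1)=0$. By (4.1) it stays adiabatic while the mode is well inside the Hubble radius, so it plays the role of the Bunch–Davies vacuum. On $\mathcal J$ it has $d\le32(\bar\ell/k)^6$.

Decompose an arbitrary state as in (2.5) with $G=F^r$. Then $\nu=2N_k$ and $\xi$ are constant in time, and $LW=0$. The interference term $\xi E[W]$ has no definite sign, so we average it. Let $f$ be the symmetric triangular function on $\mathcal J$ with unit integral, and denote the $f$-average by a bar.

On $\mathcal J$, (2.6) gives $|W|\le1.01/2k$ and $|W'|\le1.01$. Also $|\langle W,\hat F\rangle|\le\mathsf n\sinh d$. Writing out this product, we find
$$|W''+4(k^2-U)W|\le2\bar\ell^3/k^2. \tag{5.2}$$
Hence $E[W]=-hW'+(h'+2h^2)W$ up to an error $\bar\ell^3/k^2$. Up to the same error,
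$$\overline{E[W]}=\int f_1W\,d\eta,\qquad f_1=hf'+2(h'+h^2)f .$$
The function $f_1$ has total variation below $2.8\times10^{-7}$ and $L^1$ norm below $7\times10^{-6}$. Use (5.2) again to replace $W$ by $-W''/4k^2$, with error at most $0.4\bar\ell^2/k^3$, and integrate by parts. The result is
$$\big|\overline{E[W]}\big|\le10^{-7}/k^2 .$$
Since $E[F^r]\ge k$, we arrive at
$$\bar E-\bar C\ge k\nu-10^{-7}\,\frac{\sqrt{2\nu}+\nu}{k^2}-112\,\frac{\bar\ell^6}{k^5}. \tag{5.3}$$

Define the non-negative quantities
$$\mathcal N=\int_{\max(K,k_1)}^\infty k^3\nu\,dk,\qquad \mathcal L=\int_K^{k_1}k^2\bar E\,dk,$$
with $\mathcal L=0$ if $K\ge k_1$. Inequality (5.3) shows that $\mathcal N$ is finite. We have $10^{-7}\int\nu\,dk\le0.0125\,\mathcal N$ and, by Cauchy–Schwarz,
$$10^{-7}\int\sqrt{2\nu}\,dk\le5\times10^{-6}\sqrt{\mathcal N}\le0.005\,\mathcal N+1.25\times10^{-9}.$$
The subtraction below $k_1$ amounts to less than $4.01\times10^{-8}$. So $\mathcal L+0.98\,\mathcal N\le\bar{\mathcal E}+4.2\times10^{-8}$.

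With $\epsilon=\sup|r|$, equations (2.4) and (3.6) now give
$$\mathcal L+\mathcal N\le10^{-5}(\epsilon+0.005). \tag{5.4}$$
Converting to Planck units proves Result 2. ∎

### C. The observational window

Let $\phi_B\le1.2$ and $K\le3/2$. Suppose that a state of a tensor polarization has $\epsilon\le0.05$, so that $\mathcal L+\mathcal N\le5.5\times10^{-7}$. The state is then close to the reference vacuum. We will show that this forces too much energy near the bounce.

Write $\omega=2k$ and $D=h''-2h^3$. The equation $LF=0$ becomes
$$X_0'=-2hX_1,\qquad X_1'=-2hX_0-\omega X_2,\qquad X_2'=\omega X_1. \tag{5.5}$$
The subtraction term obeys
$$C'=-2hk\hat X_1,\qquad \hat X_1:=\frac Ck-2k\hat F=-\frac{h'}{2k^2}+\frac{D'}{8k^4}.$$
We describe the reference vacuum by
$$Y=2k^2\left[X^r-\left(1+\frac{h^2}{2k^2},\,-\frac{h'}{2k^2},\,-\frac hk\right)\right].$$
Note that $X_2[\hat F]=-h/k+D/4k^3+(R_2'-2hR_2)/2k^5$. The estimates of section IV.A then give
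$$|X^r_1-\hat X_1|\le57\kappa^6+1.1\,d\quad(\kappa,d\le0.1),\qquad \left|Y-\left(0,0,\frac D{2k}\right)\right|\le\frac{3\bar\ell^4}{k^2}\quad\text{on }\mathcal J. \tag{5.6}$$

#### 1. A weighted average of the energy

Let $\delta=10^{-3}$ and $\zeta(\eta)=\int_\eta^{\eta_1}f$. Let $g_1$ be the cubic on $[0,\delta]$ that agrees with $D$ to first order at $0$ and has a double zero at $\delta$, extended by zero beyond $\delta$. Put
$$g=\zeta D-g_1,\qquad \Theta=g/h .$$
Then $g$ is $C^1$, and $g$, $g'$ and $\Theta$ vanish at $0$ and $\eta_1$. The norms of these functions are listed in Appendix A. Define
$$\mathcal T=-\int_0^{\eta_1}\Theta'\mathcal E\,d\eta=\int_K^\infty\tau\,dk,\qquad \tau(k)=-2k^3\int_0^{\eta_1}g\,(X_1-\hat X_1)\,d\eta .$$
Since $\int|\Theta'|a^4\sigma^2d\eta\le8.7$, our assumption implies
$$|\mathcal T|\le8.7\,\epsilon/59.04<0.0074. \tag{5.7}$$
Let $\tau^r$ be $\tau$ for the reference vacuum, and let $\mathcal T^r$ be its integral over $k\ge\max(K,k_1)$.

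#### 2. Size of the reference vacuum

Write $X_0^r=\cosh\varrho$. Where $h<k$, the unit vector along $(1,0,-h/k)$ is an instantaneous fixed point of (5.5). Its rapidity is $\alpha=\operatorname{artanh}(h/k)$, so its distance from $X^r$ changes no faster than $\alpha$. At $\eta_1$ that distance is less than $\alpha$. Because $h$ has a single maximum, which is below $0.1903$, we get $\varrho(\eta)\le2\max_{[\eta,\eta_1]}\alpha$.

For $k\le0.4$ we use this only back to the last time at which $h=k/2$, if there is one. At that time $e^\varrho\le3$ and $a^2\le2/(3k)$. Earlier, $|\varrho'|\le2h$, so $e^\varrho\le2/k$. Thus on $[0,\eta_1]$,
$$\begin{aligned}X_0^r&\le1+0.094/k^2,&\sinh\varrho&\le0.5/k&&(k\ge0.4),\\ X_0^r&\le1/k+k/4,&\sinh\varrho&\le1/k&&(k_1\le k\le0.4).\end{aligned} \tag{5.8}$$

#### 3. Dependence of the average on the state

For $k\ge k_1$ we have $\tau-\tau^r=-2k^3\int g\,(\nu X_1^r+\xi W_1)\,d\eta$. Let $w=|\int gW_1\,d\eta|$. Integration by parts using (5.5) gives
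$$\int gW_1=-\frac1\omega\int g'W_2=\frac1{\omega^2}\int(2hg'W_0-g''W_1).$$
In the last expression, split $g''=(\zeta D)''-g_1''$ and use $W_1=W_2'/\omega$ once more. Then (2.6), (5.8) and Appendix A yield
$$w\le\begin{cases}0.88/\omega,&\omega\le0.8,\\ 0.875\,(1+0.376/\omega^2)/\omega,&0.8\le\omega\le5,\\ \left[\min(2.65,\,19400/\omega)+10.8/\omega\right]/\omega^2,&\omega\ge5.\end{cases}$$
The three ranges contribute at most $0.25$, $10.5$ and $68.5$ to $\int\omega^3w^2d\omega$, which is therefore below $81$. Using $\xi\le\sqrt{2\nu}+\nu$, $X_0^r\le51$ and Cauchy–Schwarz,
$$\int|\tau-\tau^r|\,dk\le\tfrac92\sqrt{2\mathcal N}+86\,\mathcal N .$$

For $k<k_1$ we use only $|X_1|\le X_0$ and $|X_0'|\le2hX_0$. Before $\mathcal J$ these give $kX_0\le2320\,\bar E/a^2$, and on $\mathcal J$ they give $kX_0\le1.04\,\bar E$. Since $2\int|g|a^{-2}d\eta\le0.70$, the term $X_1$ contributes at most $1630\,\mathcal L$ to $\mathcal T$. The term $\hat X_1$ contributes less than $4\times10^{-5}$, because $|\int gh'|\le0.14$ and $|\int gD'|\le2.1\times10^{-7}$. Altogether,
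$$|\mathcal T-\mathcal T^r|\le\tfrac92\sqrt{2\mathcal N}+1630\,(\mathcal L+\mathcal N)+4\times10^{-5}<0.0058. \tag{5.9}$$

#### 4. The average in the reference vacuum

Let $\tau^0$ be $\tau^r$ with $g$ replaced by $D$. On $[0,\delta]$ we have $\int k^3|X_1^r-\hat X_1|\,dk\le400$. This follows from (5.8) for $k\le10$, and from (5.6) with $d\le3750/k^6$ for $k\ge10$. The replacement therefore changes $\mathcal T^r$ by less than $1.1\times10^{-4}$; by (5.6), the change on $\mathcal J$ is below $10^{-20}$.

The reason for choosing $D$ is that $\tau^0$ is a boundary term. Indeed, $Y$ obeys (5.5) with a source $D$ added to the equation for $Y_1'$. So $\Gamma=Y_1^2+Y_2^2-Y_0^2$ satisfies $\Gamma'=2DY_1$, and
$$\tau^0=\frac k2\left[\Gamma-\frac{D^2}{4k^2}\right]_{\eta=\eta_1}^{\eta=0}. \tag{5.10}$$
By (5.6), the term at $\eta_1$ integrates over $k$ to less than $10^{-18}$. By (3.7), $|D(0)|<1.3\times10^{-9}$. It remains to bound the term at the bounce.

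**Long wavelengths, $k\le3/2$.** Put $\gamma=h'(0)/2k^2$ and $P=2kF^r(0)$. At the bounce $X^r_0-X^r_1=P$ and $X^r_0+X^r_1\ge1/P$. Hence
$$\frac{\Gamma(0)}{4k^4}\ge\frac{1+\gamma}P+(1-\gamma)P-2+\gamma^2=(1+\gamma-P)\left(\gamma-1+\frac1P\right). \tag{5.11}$$

We claim that $P\le1.47$. Let $q$ be any of the real solutions $\sqrt{2k}\,\mathrm{Re}(e^{i\vartheta}\chi^r)$, and consider Sonin's function
$$S=q^2+\frac{q'^2}{k^2-U},\qquad S'=\frac{U'q'^2}{(k^2-U)^2},\qquad S(\eta_1)\le1.001 .$$
Let $\eta_m<3$ be the time at which $y=1/10$. On $[\eta_m,\eta_1]$ we have $U\le0$, and by (3.7) the negative part of $U'$ has integral below $5\times10^{-6}$. So $S(\eta_m)\le1.015$.

On $[0,\eta_m]$, the solution of $q''+k^2q=0$ with the same data at $\eta_m$ has square at most
$$S(\eta_m)\left(1+9|U(\eta_m)|\right)\le1.13\,S(\eta_m).$$
The kernel of the Volterra equation for $q$ is bounded by $s|U(s)|$, and $\int_0^{\eta_m}s|U|\,ds\le0.121$. Gronwall's inequality gives $P\le1.015\times1.13\times e^{0.242}<1.47$, as claimed.

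For $k\le1/\sqrt3$ we have $\gamma>0.49$, so both factors in (5.11) are positive. For larger $k$ we have $\gamma\le1/6k^2\le1/2$, and minimizing (5.11) over $P$ gives
$$\frac{\Gamma(0)}{4k^4}\ge-\left(1-\sqrt{1-\gamma^2}\right)^2\ge-0.288\,\gamma^4 .$$
Thus, whatever the cut-off, the range $k\le3/2$ contributes at least $-5.8\times10^{-4}$.

**Short wavelengths, $k\ge3/2$.** The function $z=Y_1+iY_2$ satisfies $z'=i\omega z+D-2hY_0$. Define
$$B(\eta)=|D|+\int_\eta^{\eta_1}|D'|,\qquad e=|z'(\eta_1)|+\int_0^{\eta_1}|(2hY_0)'|,\qquad \widehat{D'}=\int_0^{\eta_1}D'\exp(-i\omega\eta)\,d\eta .$$
Differentiating the equation for $z$ and integrating back from $\eta_1$ gives
$$\omega|z|\le B+e,\qquad |z'(0)+\widehat{D'}|\le e .$$

Next integrate $Y_0'=-(h/k)Y_2'$ by parts. Since $B$ is non-increasing,
$$|Y_0|\le\frac{0.181+0.382\,e}{2k^2}.$$
The constants bound $\int|h'|B$ and $\int|h'|$, with room for the boundary terms at $\eta_1$ controlled by (5.6). Inserting this in $(2hY_0)'=2h'Y_0-4h^2Y_1$ gives
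$$e\le\frac{0.382\,(0.181+0.382\,e)}{k^2}+\frac{2\,(0.031+0.141\,e)}k .$$
For $k\ge3/2$ it follows that $e\le0.145/k$ and $\omega|Y_0(0)|\le0.218/k$.

Let $\|\cdot\|_*^2=\int_3^\infty|\cdot|^2\,d\omega/\omega$. Then $\|e\|_*\le0.0684$ and $\|\omega Y_0(0)\|_*^2\le0.0106$. Appendix B shows that $\|\widehat{D'}\|_*\ge0.434$. The bounce term of (5.10) equals
$$\frac1{8k}\left[|z'(0)|^2-\omega^2Y_0(0)^2-2D(0)\,\mathrm{Re}\,z'(0)\right],$$
and its last part integrates to less than $10^{-8}$ in modulus. Hence the range $k\ge3/2$ contributes at least
$$\tfrac18\left[(0.434-0.0684)^2-0.0106\right]-10^{-8}>0.0153 .$$

Adding the contributions gives $\mathcal T^r>0.0146$. But (5.7) and (5.9) give $\mathcal T^r<0.0132$. This contradiction proves Result 3. ∎

## VI. Summary and discussion

The truncation of [1] is self-consistent for every $\phi_B\ge1.5$, including all potential dominated bounces. In the observational window it fails the 5% test for every state. Taken together with the simulations of [1], this places the threshold between $\phi_B=1.2$ and $1.23$.

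The failure comes from two competing demands. While the inflaton is kinetic energy dominated, excitations gain on the background as $a^2$, so small back reaction at the end of this phase nearly fixes the state. That state then carries too much vacuum energy near the bounce.

We close with four remarks.

* *Observable excitations.* At $\phi_B=1.15$, the observable modes affected by the bounce have $1.07\le k\le3.21$ in Planck units. Let $\bar N$ be the $k^3$-weighted mean of $N_k$ over this band. Result 2 gives $\sup|r|\ge5200\,\bar N-0.005$, so $\bar N=0.1$ implies more than 500 times the background energy density. By (2.5) and (2.6), $|F/F^r-1|\le4N_k+2\sqrt{N_k}$ at all times. The bound therefore limits suppression of power as well as enhancement.

* *Both polarizations.* The mean of two admissible functions $F$ is admissible. So in Result 3 the total tensor energy density exceeds 10% of the background in magnitude at some time.

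* *Renormalization.* Changing the renormalization scale adds $\lambda(h'^2-2hh''+3h^4)/8$ to $\mathcal E$ (see [5]). This shifts $\mathcal T$ by $-\frac\lambda4\int gD'$, which is at most $6\times10^{-8}|\lambda|$ in modulus. It shifts $\bar{\mathcal E}$ by at most $3\times10^{-14}|\lambda|$. Result 3 thus holds for all $|\lambda|\le10^4$.

* *Scope.* We have worked with the effective dressed metric and the quadratic potential of [1]. Result 3 concerns the tensor field, which suffices because each field of the truncation must be a test field. We have not proved its scalar analogue. For $1.2<\phi_B<1.5$ our proof of self-consistency applies only once $k_{\min}\ge1670$, which by interpolation in Table 1 of [1] happens near $\phi_B=1.33$. Finally, the results do not exclude observable effects of the bounce. They show that, in this model, computing such effects requires back reaction to be included.

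## Appendix A: Constants for the kinetic energy dominated phase

For $m=0$ we have $a=(1+t^2)^{1/6}$, $y=1-c^2=(1+t^2)^{-1}$ and $d/d\eta=y^{4/3}\,d/dc$. For tensor modes,
$$h=\tfrac13c\,y^{1/3},\qquad h'=\tfrac19y^{2/3}(5y-2),\qquad U=\tfrac19y^{2/3}(4y-1),\qquad D=\tfrac29c\,y(1-8y),$$
$$D'=-\tfrac29y^{4/3}(40y^2-35y+2),\qquad D''=\tfrac4{27}c\,y^{5/3}(400y^2-245y+8).$$
The maximum of $h$ is at $y=2/5$. The extrema of $D$ are $-0.4300$ and $0.0067$, at $y=(35\pm\sqrt{905})/80$. Those of $D''$ are $4.423$, $-0.649$ and $0.001$, at the roots of $10000y^3-13455y^2+4024y-80$.

With $j=\int_0^1y^{1/3}dc=\sqrt\pi\,\Gamma(4/3)/2\Gamma(11/6)=0.84131$, we obtain the following values.

| Quantity | Value for $m=0$ | Bound used |
|---|---|---|
| $\max h$ | $0.19024$ | $0.1903$ |
| $\int\lvert h'\rvert\,d\eta$ | $0.3805$ | $0.382$ |
| $\int h^2d\eta$ | $j/6$ | $0.141$ |
| $\int h^2y\,d\eta$ | $j/33$ | $0.0255$ |
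| $\int\lvert D\rvert\,d\eta$ | $5/12$ | $0.42$ |
| $\int\lvert D'\rvert\,d\eta$ | $0.8735$ | $0.875$ |
| $\int\lvert D'''\rvert\,d\eta$ | $10.15$ | $10.2$ |
| $2\int\lvert D\rvert a^{-2}d\eta$ | $25/36$ | $0.70$ |
| $\int_\delta\lvert(D/h)'\rvert a^4\sigma^2d\eta$ | $<181/45$ | $4.03$ |
| $\lvert U(\eta_m)\rvert$ | $0.01436$ | $0.0144$ |
| $\int_0^{\eta_m}\eta\lvert U\rvert\,d\eta$ | $<0.1205$ | $0.121$ |

The last entry uses $\eta\le t$, which bounds it by $\frac1{18}\int_1^{10}|4-s|\,s^{-11/6}ds$.

By (3.7), restoring $m$ on $[0,\eta_1]$ raises each entry by less than the gap between the two columns. The largest change is in $\int|h'|$ and is below $10^{-3}$. The function $h$ still has a single maximum, since $h'$ can vanish only near $y=2/5$, where $h''<0$.

The formula for $D$ shows that $B\le0.875$ everywhere, $B\le0.32$ for $y\le2/5$, and $B\le0.015$ for $y\le1/8$. Since $h=0.1559$ at $y=1/8$, we get $\int|h'|B\,d\eta\le0.181$. The same formula gives $B\le1.13y+0.015$, whence $\int h^2B\,d\eta\le0.031$.

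Up to corrections controlled by (3.7), $g_1=-\frac{14}9\eta(1-\eta/\delta)^2$. Thus $\int|g_1|\le1.3\times10^{-7}$ and $\int|g_1''|\le2.6$, and $g_1''$ has total variation at most $19000$, jumps included. On $[0,\delta]$ the variation of $\Theta$ is $14/3$ to within $10^{-3}$.

The cut-offs therefore preserve the tabulated bounds when $D$, $D'$ and $D''$ are replaced by $g$, $g'$ and $(\zeta D)''$. They also give
$$\int|\Theta'|a^4\sigma^2d\eta\le8.7,\qquad \Big|\int gD'\,d\eta\Big|\le2.1\times10^{-7},$$
the latter because $DD'$ is a total derivative.

## Appendix B: The Fourier transform of $D'$

We first show that, for $m=0$,
$$h(\eta)=\int_{[s_0,\infty)}\frac{\eta\,d\Lambda(s)}{\eta^2+s^2},\qquad s_0=\int_0^1\frac{ds}{(1-s^2)^{1/6}}=\frac{\sqrt\pi\,\Gamma(5/6)}{2\,\Gamma(4/3)}=1.12025, \tag{B1}$$
where $\Lambda$ is a positive measure with an atom of mass $2/5$ at $s_0$.

Consider the Schwarz–Christoffel map $\eta(t)=\int_0^t(1+t^2)^{-1/6}dt$ on the upper half plane slit along $(0,i]$. It takes the boundary to a simple polygonal line with four pieces:

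* the positive real axis;
* the segment $[0,is_0]$;
* a segment of length $s_0$ in the direction $e^{7\pi i/6}$;
* a ray in the direction $e^{2\pi i/3}$.

The map is therefore conformal onto a region containing the open first quadrant and the half line $i(s_0,\infty)$. The ray $t\in i(1,\infty)$ goes to the ray from $is_0$ in the direction $e^{i\pi/3}$. So on that half line, $t$ lies in the second quadrant.

Now $1/h=3(1+t^2)^{5/6}/t$ satisfies $(1/h)'=2-3/t^2$. It is positive on the real axis, imaginary on $i(0,s_0)$, and zero at $is_0$. For $\eta=is$ with $s>s_0$,
$$\frac d{ds}\,\mathrm{Re}\frac1h=3\,\mathrm{Im}\,t^{-2}>0 .$$
Also $1/h=3/\eta+O(\eta)$ near $0$, and $1/h=O(|\eta|)$ at infinity. The Phragmén–Lindelöf principle gives $\mathrm{Re}(1/h)\ge0$ in the quadrant, and by reflection in the right half plane.

An analytic function on that half plane which has non-negative real part, is real on the real axis and tends to zero along it has the form (B1) with a positive measure on $[0,\infty)$ [14]. The support lies in $[s_0,\infty)$ because $h$ is analytic and imaginary on $i(-s_0,s_0)$. Finally, $(1/h)'\to5$ at $is_0$, which gives the atom $2/5$.

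Let $\widehat{h'''}=\int_0^\infty h'''e^{-i\omega\eta}d\eta$. Rotating the contour for each $s$ in (B1) gives
$$-\mathrm{Re}\,\widehat{h'''}=\frac\pi2\,\omega^3\!\int e^{-s\omega}d\Lambda\ \ge\ \frac\pi5\,\omega^3e^{-s_0\omega},$$
$$\mathrm{Im}\,\widehat{h'''}=\omega^3\!\int M_3(s\omega)\,d\Lambda,\qquad M_n(p):=\mathrm{PV}\!\int_0^\infty\frac{q^ne^{-pq}}{1-q^2}\,dq .$$
These integrals obey $M_n=n!/p^{n+1}+M_{n+2}$. Substituting $q\to1/q$ on $(1,\infty)$ and using $1/q-q\ge2\ln(1/q)$ on $(0,1)$ shows that $M_n(p)\ge0$ for $p\ge n$.

The moments of $\Lambda$ are fixed by
$$6\int s^{-4}d\Lambda=-h'''(0)=\tfrac{14}9,\qquad 120\int s^{-6}d\Lambda=h^{(5)}(0)=\tfrac{664}{27}.$$
Therefore
$$\mathrm{Im}\,\widehat{h'''}\ge\frac{14}{9\omega}\quad(\omega s_0\ge5),\qquad \mathrm{Im}\,\widehat{h'''}\ge\frac{14}{9\omega}+\frac{664}{27\omega^3}\quad(\omega s_0\ge7).$$
Integrating the squares, the real part contributes at least $0.1264$ to $\|\widehat{h'''}\|_*^2$, and the imaginary part at least $0.0607+0.0125+0.0016$. Hence $\|\widehat{h'''}\|_*\ge0.4485$.

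The difference $h'''-D'=\frac2{27}y^{4/3}(1-y)(5y-2)$ vanishes at both ends and has total variation below $0.06$. Its transform is at most $0.06/\omega$ in modulus, and so has norm below $0.0142$.

Finally, (3.7) shows that the massive $D'$, extended by zero beyond $\eta_1$, differs from the massless one by less than $10^{-6}$ in $L^2(d\eta)$. By Plancherel's theorem this changes the norm by less than $2\times10^{-6}$. Thus $\|\widehat{D'}\|_*\ge0.434$.
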